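\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Del}{\textsc{$\CC$-Deletion}}
\DeclareMathOperator{\dom}{dom}

\title{Factor two for all definable node-deletion problems\\ of bounded clique-width in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the approximation factor $2$, which is optimal for \textsc{Directed Feedback Vertex Set} in tournaments, is optimal for a large family of node-deletion problems.
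Let $\CC$ be any hereditary class of tournaments that has bounded clique-width and is definable in counting monadic second-order logic.
The task is to delete a minimum-weight node set from an arbitrary tournament so that the rest belongs to $\CC$.
The obstructions to be hit may be arbitrarily large, and there may be infinitely many of them.

For every such $\CC$ we give a deterministic $2$-approximation in quasi-polynomial time.
If $\CC$ is infinite, then any smaller constant would also beat the factor $2$ for \textsc{Vertex Cover}.
If $\CC$ avoids large crowns, an explicit family of matching-like tournaments, we give a deterministic $(2+\e)$-approximation in polynomial time.
This covers hitting all subdivisions of any fixed digraph, hitting the directed cycles of any fixed length, and deletion to bounded cutwidth or to a locally transitive tournament.
\end{abstract}

\section{Introduction}
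The \textsc{$k$-Hitting Set} problem has a simple $k$-approximation, and the Unique Games Conjecture rules out every smaller constant~\cite{KR}.
One can do better when the sets to be hit are the obstructions to a structural property.
V\'egh asked for which classes of instances this happens when $k=3$; see~\cite{ADFH}.

The standard example is \textsc{Directed Feedback Vertex Set} in tournaments, where the obstructions are the directed triangles.
Cai, Deng and Zang~\cite{CDZ} obtained the factor $5/2$.
Lokshtanov et al.~\cite{LMMPPS} reached the factor $2$, in randomized polynomial time and in deterministic quasi-polynomial time.
In deterministic polynomial time, Ghorbani and Mnich~\cite{GM} and Li and Wu~\cite{LW} obtained $2+\e$, and Modak and Saurabh~\cite{MS} have just obtained $2$.

All these algorithms exploit that the surviving nodes are linearly ordered.
They leave open whether the factor $2$ is special to triangles.
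For example, hitting the directed cycles of length $100$ is an instance of \textsc{$100$-Hitting Set}, and one might expect the best factor to grow with the cycle length.
We show that it does not, for a general reason.

\subsection{Our contributions}
Call a class $\CC$ of tournaments \emph{admissible} if
\begin{itemize}
\item it is hereditary, that is, closed under taking subtournaments (including the empty one);
\item it has bounded clique-width; and
\item it is defined by a CMSO sentence, that is, a sentence with quantifiers over nodes and node sets, and with predicates for the size of a set modulo a constant.
\end{itemize}
The last condition holds, for instance, if $\CC$ has finitely many minimal forbidden subtournaments.
In \Del{} we are given a tournament $T$ on $n$ nodes and weights $w:V(T)\to\mathbb Q_{\ge0}$, and we seek a minimum-weight set $F$ with $T-F\in\CC$.
No assumption is made on $T$.
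Hidden constants may depend on $\CC$, and run times omit a factor polynomial in the encoding length of $w$.

Our first two theorems determine the best approximation factor achievable in quasi-polynomial time, for all these problems at once.
(Finite classes are solved by brute force.)

\begin{theorem}\label{thm:two}
For every admissible class $\CC$, node-weighted \Del{} has a deterministic $2$-approximation with run time $n^{O(\log n)}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $\CC$ be an infinite admissible class, and let $1\le\alpha<\beta$.
An $\alpha$-approximation for unweighted \Del{} yields a $\beta$-approximation for \textsc{Vertex Cover}, by a polynomial-time reduction that multiplies the number of nodes by a constant.
\end{theorem}

Approximating \textsc{Vertex Cover} within $2-\e$ is $\mathsf{NP}$-hard under the Unique Games Conjecture~\cite{KR}, and unconditionally by a recent preprint~\cite{OAI}.
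By this hardness, the constant in Theorem~\ref{thm:two} is optimal for every infinite admissible class, unless $\mathsf{NP}$ has quasi-polynomial-time algorithms.

For polynomial time we need one more hypothesis.
A \emph{$K$-crown} is a tournament on distinct nodes $a_1,\dots,a_K,b_1,\dots,b_K$ in which
\[
b_i\to a_i\quad\text{for all }i,\qquad a_i\to b_j\quad\text{for all }i\ne j .
\]
The other arcs are arbitrary.
A class is \emph{crown-free} if, for some $K$, no member contains a $K$-crown.

\begin{theorem}\label{thm:poly}
For every crown-free admissible class $\CC$ and every $\e\in(0,1]$, node-weighted \Del{} has a deterministic $(2+\e)$-approximation with run time $n^{O(1/\e)}$.
\end{theorem}

Again the input tournament is arbitrary.
The hypothesis on $\CC$ holds in many natural cases.

\begin{corollary}\label{cor:examples}
Theorems~\ref{thm:two} and~\ref{thm:poly} apply to every nonempty hereditary CMSO-definable class of tournaments that excludes all subdivisions of some fixed digraph.
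They also apply to every class in Table~\ref{tab}.
\end{corollary}

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Target class & factor from & \multicolumn{2}{c}{this paper}\\
 & obstruction size & polynomial & quasi-polynomial\\
\midrule
no directed cycle of length $q\ge3$ & $q$ & $2+\e$ & $2$\\
no subdivision of a fixed digraph $H$ & -- & $2+\e$ & $2$\\
cutwidth at most $c$ & $O(c)$~\cite{BPP} & $2+\e$ & $2$\\
locally transitive & $4$ & $2+\e$ & $2$\\
\bottomrule
\end{tabular}
\caption{Some node-deletion problems in tournaments. A tournament is locally transitive if all its in- and out-neighborhoods are transitive.}\label{tab}
\end{table}

Theorem~\ref{thm:poly} rests on an exact algorithm.

\begin{theorem}\label{thm:exact}
For every admissible class $\CC$ and every $K\ge2$, node-weighted \Del{} can be solved exactly in time $n^{O(K)}$ on tournaments without a $K$-crown.
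\end{theorem}

This is stronger than the exact algorithm of~\cite{GM} even for feedback vertex sets.
Let $\T_{2k+1}$ consist of the $(2k+1)$-node tournaments in which every feedback vertex set has at least $k$ nodes.
Ghorbani and Mnich solve $\T_{2k+1}$-free instances in time $n^{O(2^k)}$.

\begin{corollary}\label{cor:T}
Node-weighted \textsc{Directed Feedback Vertex Set} can be solved in time $n^{O(k)}$ on $\T_{2k+1}$-free tournaments.
\end{corollary}

We do not obtain polynomial time for classes that contain arbitrarily large crowns, nor the exact factor $2$ in polynomial time.
In particular, for the class of transitive tournaments the approximation result of~\cite{MS} remains stronger than ours.

\subsection{Our methodology}
Let $S$ be the set of nodes that survive in an optimal solution.
Since $T[S]$ has bounded clique-width, it can be split recursively along cuts across which its nodes behave in boundedly many ways.
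Suppose that we knew one such cut, together with the behavior expected of each node.
Then every violation of the cut would involve just \emph{two} nodes, however large the obstructions of $\CC$ are.
Such violations can be removed at a factor of $2$ by the local-ratio method~\cite{BE}.
Everything else that $\CC$ demands depends on a bounded amount of information from each side, and is optimized without loss.

The difficulty is that there are exponentially many cuts, and $S$ is unknown.
We overcome it in two ways.
For Theorem~\ref{thm:two} we show that each relevant cut of $S$ is determined by the arcs to boundedly many nodes (Lemma~\ref{lem:definable}).
This fails in undirected graphs: a large matching has exponentially many cuts crossed by no edge.
The resulting recursion extends the pivot recursion of Lokshtanov et al.~\cite{LMMPPS}, where one node determines the cut.

For Theorem~\ref{thm:poly} we first remove large crowns from the input, at a factor close to $2$.
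Afterwards there are only polynomially many intersections of neighborhoods.
We show that every relevant cut of $S$ extends to a cut that is built from such intersections and has no violations at all (Lemma~\ref{lem:extend}).
The plan of a local-ratio phase followed by an exact algorithm is that of~\cite{CDZ,GM,LW}.
A similar preprocessing step appears in~\cite{DFH}.

\subsection{Related work}
In undirected graphs, hitting the minors from a finite family that contains a planar graph has a constant-factor approximation in the unweighted case~\cite{FLMS,GLLMW}.
The factors obtained there grow with the treewidth of the target class.
In tournaments, hitting subdivisions and related patterns has been studied through fixed-parameter algorithms~\cite{FP} and the Erd\H os--P\'osa property~\cite{Ray,BP}.
Geniet, Ghasemi and Kant\'e~\cite{GGK} studied the logical definability of linear decompositions of tournaments.
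Theorem~\ref{thm:exact} is similar in spirit to the algorithm of Bodlaender, Fomin and Korhonen~\cite{BFK} for induced subgraphs of bounded treewidth in graphs of bounded induced matching treewidth.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:types} sets up decompositions and types.
Section~\ref{sec:dp} proves Theorem~\ref{thm:exact} and Corollary~\ref{cor:T}.
Section~\ref{sec:poly} proves Theorem~\ref{thm:poly} and Corollary~\ref{cor:examples}.
Sections~\ref{sec:two} and~\ref{sec:hard} prove Theorems~\ref{thm:two} and~\ref{thm:hard}.

\section{Decompositions and types of tournaments}\label{sec:types}
Write $V=V(T)$, and assume $n\ge2$.
Let $N^+(v)$ and $N^-(v)$ be the out- and in-neighborhood of $v$, and let $N^-[v]=N^-(v)\cup\{v\}$.

Let $X\subseteq S\subseteq V$.
Two nodes of $X$ are in the same \emph{class} of $X$ (with respect to $S$) if they have the same out-neighbors in $S\setminus X$.
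Thus each node of $S\setminus X$ beats either all or none of the nodes of a class.
A \emph{decomposition} of $S\neq\emptyset$ is a rooted binary tree of sets, called \emph{parts}.
Its root is $S$, its leaves are singletons, and each inner part is the disjoint union of its two children.
Its \emph{width} is the largest number of classes of a part.
The \emph{height} of a part is its largest distance to a leaf below it.

If $T[S]$ has clique-width at most $r$, then $S$ has a decomposition of width at most $r$.
Indeed, take the node sets of the subexpressions of an $r$-expression; nodes with equal labels are treated alike from then on.
This is all that we use about clique-width.
From now on we fix an admissible class $\CC$ and a bound $r$ on its clique-width.

\paragraph{Operations and types.}
Fix a constant $\ell$.
A \emph{labeled tournament} is a possibly empty tournament whose nodes have labels in $[\ell]=\{1,\dots,\ell\}$.
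An \emph{operation} is a triple $o=(M,f_1,f_2)$ with $M\subseteq[\ell]^2$ and $f_1,f_2:[\ell]\to[\ell]$.
To form $o(A_1,A_2)$, take the disjoint union of $A_1$ and $A_2$.
A node of $A_1$ with label $i$ beats a node of $A_2$ with label $j$ if $(i,j)\in M$, and is beaten by it otherwise.
Finally apply $f_1$ to the labels of $A_1$ and $f_2$ to those of $A_2$.

We use the standard composition theorem for CMSO.
The type of a labeled tournament below is the set of sentences it satisfies whose quantifier rank and moduli are at most those of the sentence defining $\CC$.

\begin{proposition}[\cite{CMR,CE}]\label{prop:types}
The labeled tournaments can be partitioned into finitely many \emph{types} so that the type of $o(A_1,A_2)$ is determined by $o$ and the types of $A_1$ and $A_2$, and the type of $A$ determines whether its underlying tournament belongs to $\CC$.
\end{proposition}

The finite tables of this proposition are built into our algorithms.
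To \emph{prune} a family of node sets with known types means to retain one set of maximum weight from each type that occurs.

\paragraph{States and splits.}
A \emph{state} is a partial map $\lambda$ from $V$ to $[\ell]$.
For $R\subseteq\dom\lambda$, let $T_\lambda[R]$ be $T[R]$ labeled by $\lambda$.
The state $\lambda_0$ gives label $1$ to every node of $V$.

A \emph{split} of $\lambda$ is a triple $(\lambda_1,\lambda_2,o)$, with $o=(M,f_1,f_2)$, such that $\dom\lambda_1$ and $\dom\lambda_2$ are disjoint subsets of $\dom\lambda$, and $\lambda=f_i\circ\lambda_i$ on $\dom\lambda_i$ for $i=1,2$.
A \emph{conflict} is a pair $(u,v)\in\dom\lambda_1\times\dom\lambda_2$ for which exactly one of the statements $u\to v$ and $(\lambda_1(u),\lambda_2(v))\in M$ holds.
If the split has no conflict, then
\begin{equation}\label{eq:compose}
T_\lambda[R_1\cup R_2]=o\bigl(T_{\lambda_1}[R_1],T_{\lambda_2}[R_2]\bigr)
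\qquad\text{for all }R_1\subseteq\dom\lambda_1,\ R_2\subseteq\dom\lambda_2 .
\end{equation}

Given a decomposition of $S$ of width at most $\ell$, number the classes of each part $X$, starting from $1$.
This defines a state $\kappa_X$ with domain $X$.
Note that $\kappa_S$ is constantly $1$.

\begin{lemma}\label{lem:op}
For each part $X$ with children $X_1,X_2$ there is an operation $o_X$ such that $(\kappa_{X_1},\kappa_{X_2},o_X)$ is a conflict-free split of $\kappa_X$.
\end{lemma}
\begin{proof}
Since $S\setminus X\subseteq S\setminus X_i$, each class of $X_i$ lies in a class of $X$.
This defines $f_i$ on the labels in use.
Let $u,u'$ share a class of $X_1$, and let $v,v'$ share a class of $X_2$.
Then $u\to v$, $u'\to v$ and $u'\to v'$ are equivalent.
This defines $M$.
Unused labels are treated arbitrarily.
\end{proof}

\section{A dynamic program for tournaments without large crowns}\label{sec:dp}
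In this section $\ell=r$.

\subsection{Algorithm description}
Call a set \emph{closed} if it equals
\[
\bigcap_{x\in W^+}N^+(x)\ \cap\bigcap_{x\in W^-}N^-(x)
\]
for some $W^+,W^-\subseteq V$.
Both $V$ and $\emptyset$ are closed, and so is any intersection of closed sets.
A state $\lambda$ is \emph{closed} if $\lambda^{-1}(i)$ is closed for each $i\in[\ell]$.
The following counting argument is familiar from the theory of mim-width~\cite{BV}.

\begin{lemma}\label{lem:count}
If $T$ has no $K$-crown, then it has at most $(n+1)^{2K\ell}$ closed states, and these can be listed in time $n^{O(K)}$.
\end{lemma}
\begin{proof}
It suffices to show that one can always take $|W^+|,|W^-|\le K$.
Let $W^+=\{a_1,\dots,a_m\}$ be inclusion-minimal for its common out-neighborhood.
For each $i$ there is then a node $b_i\notin N^+(a_i)$ with $a_j\to b_i$ for all $j\ne i$.
The $b_i$ are distinct, and $b_i\ne a_j$ for $j\ne i$.
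If $b_i=a_i$, then all other nodes of $W^+$ beat $a_i$, which happens for at most one $i$.
The remaining pairs form a crown, so $m-1<K$.
The argument for $W^-$ is the same, with the two sides of the crown exchanged.
\end{proof}

For each closed state $\lambda$ and each $h=0,\dots,n$ we compute a family $\RR_h(\lambda)$ of subsets $R\subseteq\dom\lambda$, each stored with the type of $T_\lambda[R]$.
It is obtained by pruning the following candidates:
\begin{itemize}
\item the subsets of $\dom\lambda$ with at most one node;
\item if $h\ge1$, the sets $R_1\cup R_2$, where $(\lambda_1,\lambda_2,o)$ is a conflict-free split of $\lambda$ with $\lambda_1,\lambda_2$ closed, and $R_i\in\RR_{h-1}(\lambda_i)$.
\end{itemize}
The types are computed by~\eqref{eq:compose} and Proposition~\ref{prop:types}.
The output is $V\setminus R$, where $R$ is a heaviest set in $\RR_n(\lambda_0)$ with $T[R]\in\CC$.

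\subsection{Algorithm analysis}
Fix a nonempty $S$ with $T[S]\in\CC$, and a decomposition of $S$ of width at most $\ell$.
The key point is that this decomposition can be followed using closed states only.

\begin{lemma}\label{lem:extend}
Let $X$ be a part with children $X_1,X_2$, and let $\lambda$ be a closed state extending $\kappa_X$.
Then there are closed states $\lambda_i$ extending $\kappa_{X_i}$ such that $(\lambda_1,\lambda_2,o_X)$ is a conflict-free split of~$\lambda$.
\end{lemma}
\begin{proof}
Let $o_X=(M,f_1,f_2)$.
Say that a pair of nodes $(u,v)$ \emph{obeys} $(i,j)$ if either $(i,j)\in M$ and $u\to v$, or $(i,j)\notin M$ and $v\to u$.
In particular this requires $u\ne v$.
For labels $i$ used by $\kappa_{X_1}$ and labels $j$ used by $\kappa_{X_2}$, define in this order
\begin{align*}
I_i&=\{u\in\lambda^{-1}(f_1(i)) : (u,y)\text{ obeys }(i,\kappa_{X_2}(y))\text{ for all }y\in X_2\},\\
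J_j&=\{v\in\lambda^{-1}(f_2(j)) : (u,v)\text{ obeys }(i,j)\text{ for all }i\text{ and all }u\in I_i\}.
\end{align*}
For unused labels take the empty set.
Each condition restricts a node to an in- or out-neighborhood, so all these sets are closed.
By Lemma~\ref{lem:op}, $I_i$ contains class $i$ of $X_1$.
By the definition of the sets $I_i$, the set $J_j$ contains class $j$ of $X_2$.

We check that the sets are pairwise disjoint.
Let $i\ne i'$ be used labels.
If $f_1(i)\ne f_1(i')$, then clearly $I_i\cap I_{i'}=\emptyset$.
Otherwise classes $i$ and $i'$ of $X_1$ agree on $S\setminus X$, so they differ on some $y\in X_2$.
Then one of $I_i,I_{i'}$ lies in $N^+(y)$ and the other in $N^-(y)$.
The same argument separates $J_j$ from $J_{j'}$, because $X_1\subseteq\bigcup_i I_i$.
Finally $I_i\cap J_j=\emptyset$, because no pair $(u,u)$ obeys $(i,j)$.

Let $\lambda_1$ equal $i$ on $I_i$, and let $\lambda_2$ equal $j$ on $J_j$.
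This gives a split of $\lambda$, and by the definition of the sets $J_j$ it has no conflict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We claim the following: if $X$ is a part of height at most $h$, and $\lambda$ is a closed state extending $\kappa_X$, then $\RR_h(\lambda)$ contains a set of weight at least $w(X)$ with the same type as $T_\lambda[X]$.

If $X$ is a leaf, it is itself a candidate.
Otherwise take $\lambda_1,\lambda_2$ from Lemma~\ref{lem:extend}, and let $R_i\in\RR_{h-1}(\lambda_i)$ be the set that induction gives for $X_i$.
By~\eqref{eq:compose} and Proposition~\ref{prop:types}, the candidate $R_1\cup R_2$ has the type of $T_\lambda[X]$, and its weight is at least $w(X)$.
Pruning retains a set with both properties, which proves the claim.

Apply the claim with $X=S$ and $\lambda=\lambda_0$.
It shows that the output, which is feasible, has weight at most $w(V\setminus S)$.
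As $S$ was arbitrary, the output is optimal.
Each family $\RR_h(\lambda)$ has constant size, so Lemma~\ref{lem:count} gives the run time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
The transitive tournaments form an admissible class.
So it suffices to find a member of $\T_{2k+1}$ in every $2k$-crown.
By averaging, some $a_j$ is beaten by at least $k$ nodes $a_i$.
Take $a_j$ and $k$ such pairs $\{a_i,b_i\}$.
Each pair forms a triangle $a_i\to a_j\to b_i\to a_i$, and any two pairs form a cycle $a_i\to b_{i'}\to a_{i'}\to b_i\to a_i$.
Hence a feedback vertex set either meets all $k$ pairs, or contains $a_j$ and meets at least $k-1$ pairs.
\end{proof}

\section{A polynomial-time $(2+\e)$-approximation for crown-free classes}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that no member of $\CC$ contains a $c$-crown.
Put $K=\lceil c(1+2/\e)\rceil$, so that $2K\le(2+\e)(K-c)$.

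Start with $w'=w$.
While the nodes of positive weight $w'$ contain a $K$-crown, subtract the smallest weight in this crown from all of its $2K$ nodes.
There are at most $n$ such steps, each taking time $n^{O(K)}$.
At the end, let $U$ be the set of nodes of positive weight.
Use Theorem~\ref{thm:exact} to find a set $R\subseteq U$ with $T[R]\in\CC$ that maximizes $w'(R)$, and return $V\setminus R$.

Let $T[S]\in\CC$.
Put $z=w-w'$, and let $\Delta$ be the sum of the amounts subtracted, counted once per step.
In each processed crown, fewer than $c$ pairs $\{a_i,b_i\}$ lie inside $S$.
Hence $z(V\setminus S)\ge(K-c)\Delta$, and
\[
z(V\setminus R)\le z(V)=2K\Delta\le(2+\e)\,z(V\setminus S).
\]
Since $\CC$ is hereditary, $w'(R)\ge w'(S\cap U)=w'(S)$, so $w'(V\setminus R)\le w'(V\setminus S)$.
Adding the two inequalities gives $w(V\setminus R)\le(2+\e)\,w(V\setminus S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
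Tournaments with no subdivision of a fixed digraph $H$ have bounded directed pathwidth~\cite{FS}, and tournaments of bounded directed pathwidth have bounded clique-width~\cite{FP}.
They are also crown-free.
Indeed, let $H$ have $p$ nodes and $m$ arcs.
In a large crown, some $p+m$ of the nodes $a_i$ induce a transitive tournament.
Use its last $p$ nodes as branch nodes.
Route each required arc from $a_i$ to $a_{i'}$ as $a_i\to b_j\to a_j\to a_{i'}$, each time with a different one of the first $m$ nodes as $a_j$.
This is a subdivision of $H$, which proves the first assertion.

Containing a subdivision of $H$ is expressed in CMSO by quantifying over the branch nodes and the node sets of the paths.
Strong tournaments are pancyclic~\cite{Moon}, so a tournament has no directed $q$-cycle exactly when it has no subdivision of one.
The tournaments of cutwidth at most $c$ are defined by finitely many forbidden subtournaments~\cite{BPP}.
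They contain no subdivision of the complete digraph on $c+2$ nodes: in any ordering, $c+1$ arc-disjoint paths would lead back to the first branch node.

The locally transitive tournaments are first-order definable and hereditary.
Each arises from a transitive tournament by reversing all arcs between some node set and its complement~\cite{BC}.
Adding the nodes in the transitive order shows that the clique-width is bounded.
In a $4$-crown, we may assume that $a_1\to a_2\to a_3$ and $a_1\to a_3$.
Then $N^+(a_1)$ contains the triangle $a_2\to a_3\to b_2\to a_2$.
So this class is crown-free as well.
\end{proof}

\section{A $2$-approximation for every admissible class}\label{sec:two}
In this section $\ell=r2^r$.
Throughout, $S\subseteq V$ is a nonempty set with a decomposition of width at most $r$.

\subsection{Describing cuts by few nodes}
First we balance the decomposition.
This is a standard step, see for instance~\cite{CK}; we include the short proof.

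\begin{lemma}\label{lem:balance}
The set $S$ has a decomposition of width at most $\ell$ whose root has height at most $h_0:=3\lceil\log_{3/2}n\rceil$.
\end{lemma}
\begin{proof}
Start from a decomposition of width at most $r$.
A \emph{piece} is a nonempty set $A\setminus B$, where $A$ is a part and $B$ is empty or a part below $A$.
The class of a node in $A\setminus B$ is determined by its class in $A$ and by its arcs to the at most $r$ classes of $B$.
So each piece has at most $r2^r$ classes.
It suffices to break any piece $P$ with $|P|\ge2$, in three rounds of binary splitting, into pieces of size at most $2|P|/3$.

If $P$ is a part, descend repeatedly to the larger child, and stop at the first part $B$ with $|B|\le2|P|/3$.
Then $|B|>|P|/3$, and we split $P$ into $B$ and $P\setminus B$.

Otherwise $P=A\setminus B$ with $B\ne\emptyset$.
Let $C$ be the lowest part on the path from $A$ to $B$ with $|C\setminus B|>|P|/2$.
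Let $C'$ be its child on this path, and $C''$ its other child.
Split $P$ into $A\setminus C$ and $C\setminus B$, and split the latter into $C'\setminus B$ and $C''$, omitting splits with an empty side.
Both $A\setminus C$ and $C'\setminus B$ have size at most $|P|/2$.
The set $C''$ is a part, so one more round suffices.
\end{proof}

\begin{lemma}\label{lem:vc}
The set system $\{N^-[v]\cap S:v\in S\}$ has VC-dimension at most $3(r+1)$.
\end{lemma}
\begin{proof}
Let $Z\subseteq S$ be shattered, with $s=|Z|\ge2$.
Descend in a decomposition of width at most $r$, always to a child containing at least as much of $Z$ as its sibling.
This finds a part $X$ such that $Z\cap X$ and $Z\setminus X$ both have size at most $2s/3$.
The nodes of $X$ produce at most $r$ traces on $Z\setminus X$.
The nodes of $S\setminus X$ produce at most $2^r$ traces on $Z\cap X$.
Therefore $2^s\le(r+2^r)2^{2s/3}\le2^{r+1+2s/3}$.
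\end{proof}

The next argument, which passes from VC-dimension to domination, is due to Alon et al.~\cite{ABKKW}; see also~\cite{CKLST}.

\begin{lemma}\label{lem:dom}
There is a constant $g=g(r)$ with the following property.
Every nonempty $L\subseteq S$ has a subset $D_L$ of size at most $g$ such that each node of $L\setminus D_L$ has both an in-neighbor and an out-neighbor in $D_L$.
\end{lemma}
\begin{proof}
Apply the minimax theorem to the skew-symmetric adjacency matrix of $T[L]$.
It gives a probability distribution $p$ on $L$ with $p(N^-(v))\ge p(N^+(v))$ for all $v\in L$.
Hence $p(N^-[v])\ge1/2$.
By the $\e$-net theorem~\cite{HW}, the members of measure at least $1/2$ in a set system can be hit by a set whose size is bounded in terms of the VC-dimension.
By Lemma~\ref{lem:vc}, a subset of $L$ of bounded size thus meets $N^-[v]$ for every $v\in L$.
Reversing all arcs preserves classes, and hence widths, so there is such a subset for out-neighborhoods too.
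Let $D_L$ be the union of the two subsets.
\end{proof}

For $P\subseteq V$, the \emph{$P$-profile} of a node $v$ records, for each $x\in P$, which of $v=x$, $v\to x$ and $x\to v$ holds.
Put $d=\ell g+\ell^2$.
A state $\mu$ is \emph{simple} if there is a set $P$ of at most $d$ nodes such that the $P$-profile of a node determines whether it lies in $\dom\mu$ and, if so, its label.
There are at most $(n+1)^d(\ell+1)^{3^d}$ simple states.
They can be listed in polynomial time, without knowing~$S$.

\begin{lemma}\label{lem:definable}
For every part $X$ of a decomposition of $S$ of width at most $\ell$, there is a simple state $\mu_X$ that extends $\kappa_X$ and satisfies $S\cap\dom\mu_X=X$.
\end{lemma}
\begin{proof}
Let $P$ contain $D_L$ for each class $L$ of $X$.
For any two classes, also put into $P$ a node of $S\setminus X$ on which they differ.
Then $|P|\le d$.

Let $u$ lie in a class $L$, and let $v\in S\setminus\{u\}$ have the same $P$-profile as $u$.
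Neither node lies in $P$, because a node of $P$ shares its profile with no other node.
So $u$ has both an in-neighbor and an out-neighbor in $D_L$, and hence so does $v$.
But a node of $S\setminus X$ beats all or none of $L$.
Thus $v\in X$.
Since $P$ distinguishes the classes of $X$, we get $v\in L$.

We may therefore give label $i$ to all nodes of $V$ that share their profile with a node of class $i$, and leave all other nodes unlabeled.
This is the required state.
\end{proof}

\subsection{Algorithm description}
We call $\textsc{Solve}(\lambda_0,w,h_0)$, given in Algorithm~\ref{alg}.
The output is $V\setminus R$, where $R$ is a heaviest returned set with $T[R]\in\CC$.

\begin{algorithm}[h]
\caption{$\textsc{Solve}(\lambda,w,h)$}\label{alg}
\begin{algorithmic}[1]
\Require A state $\lambda$ with domain $U$, nonnegative weights $w$, and an integer $h\ge0$.
\Ensure A family of sets $R\subseteq U$, each with the type of $T_\lambda[R]$.
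\State $\RR\gets\{R\subseteq U:|R|\le1\}$.
\If{$h\ge1$}
\For{all simple states $\mu_1,\mu_2$ and all operations $o=(M,f_1,f_2)$}
\State $U_1\gets\{v\in U\cap\dom\mu_1: f_1(\mu_1(v))=\lambda(v)\}$.
\State $U_2\gets\{v\in U\cap\dom\mu_2: f_2(\mu_2(v))=\lambda(v)\}\setminus U_1$.
\State $w'\gets w$.
\For{each conflict $(u,v)$ of the split $(\mu_1|_{U_1},\mu_2|_{U_2},o)$}
\State Subtract $\min\{w'(u),w'(v)\}$ from both $w'(u)$ and $w'(v)$.\label{line:reduce}
\EndFor
\State For $i=1,2$, let $\lambda_i$ be the restriction of $\mu_i$ to $U_i':=\{v\in U_i:w'(v)>0\}$.
\State For $i=1,2$, let $\RR_i\gets\textsc{Solve}(\lambda_i,w',h-1)$.
\State Add $R_1\cup R_2$ to $\RR$ for all $R_1\in\RR_1$ and $R_2\in\RR_2$.
\EndFor
\EndIf
\State \Return $\RR$, pruned with respect to $w$.
\end{algorithmic}
\end{algorithm}

After the inner loop, each conflict has an end with $w'=0$.
So $(\lambda_1,\lambda_2,o)$ is a conflict-free split of $\lambda$, and the types of the new candidates follow from~\eqref{eq:compose}.

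\subsection{Algorithm analysis}
The weight reduction may delete nodes of $S$, and thereby change the type of the partial solution that we are following.
We therefore compare partial solutions by a preorder.

A \emph{context} is a finite, possibly empty, composition of maps of the form $A\mapsto o(A,B)$ or $A\mapsto o(B,A)$, where in each map $o$ is an operation and $B$ is a fixed labeled tournament.
Write $A\preceq A'$ if $\Gamma(A')\in\CC$ implies $\Gamma(A)\in\CC$ for every context $\Gamma$.
This relation is transitive, and it has the following properties.
\begin{itemize}
\item[(a)] If $A$ is a labeled subtournament of $A'$, then $A\preceq A'$, because $\CC$ is hereditary.
\item[(b)] If $A$ and $A'$ have the same type, then $A\preceq A'$, by Proposition~\ref{prop:types}.
\item[(c)] If $A_i\preceq A_i'$ for $i=1,2$, then $o(A_1,A_2)\preceq o(A_1',A_2)\preceq o(A_1',A_2')$.
\end{itemize}
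Fix a decomposition of $S$ as in Lemma~\ref{lem:balance}.

\begin{lemma}\label{lem:main}
Let $X$ be a part of height at most $h$.
Let $\lambda$ be a state with domain $U$ such that $Y:=S\cap U$ is contained in $X$, and $\lambda=\kappa_X$ on $Y$.
Then, for all nonnegative weights $w$, the family $\textsc{Solve}(\lambda,w,h)$ contains a set $R$ with
\[
T_\lambda[R]\preceq T_\lambda[Y]\qquad\text{and}\qquad w(U\setminus R)\le2\,w(U\setminus S).
\]
\end{lemma}
\begin{proof}
We use induction on $h$.
By (b), it suffices to find such a set before pruning.
If $|Y|\le1$, take $R=Y$.

Otherwise $h\ge1$, and $X$ has children $X_1,X_2$.
Consider the iteration with $\mu_i=\mu_{X_i}$ and $o=o_X$.
Lemmas~\ref{lem:op} and~\ref{lem:definable} give $S\cap U_i=Y\cap X_i$ for $i=1,2$.
In particular $Y\subseteq U_1\cup U_2$, and no conflict has both ends in $S$.

The set $Y_i:=S\cap U_i'$ is contained in $X_i$, and $\lambda_i=\kappa_{X_i}$ on it.
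By induction there are $R_i\in\RR_i$ with
\[
T_{\lambda_i}[R_i]\preceq T_{\lambda_i}[Y_i]\qquad\text{and}\qquad w'(U_i'\setminus R_i)\le2\,w'(U_i'\setminus S).
\]
Let $R=R_1\cup R_2$.
By~\eqref{eq:compose}, (c) and (a),
\[
T_\lambda[R]=o\bigl(T_{\lambda_1}[R_1],T_{\lambda_2}[R_2]\bigr)
\preceq o\bigl(T_{\lambda_1}[Y_1],T_{\lambda_2}[Y_2]\bigr)
=T_\lambda[Y_1\cup Y_2]\preceq T_\lambda[Y].
\]

It remains to bound the weight.
Let $U_0=U\setminus(U_1'\cup U_2')$.
Each node of $U_0$ either has $w'=0$, or lies outside $U_1\cup U_2$ and hence outside $S$.
Therefore
\begin{equation}\label{eq:res}
w'(U\setminus R)=w'(U_0\setminus S)+w'(U_1'\setminus R_1)+w'(U_2'\setminus R_2)\le2\,w'(U\setminus S).
\end{equation}
Put $z=w-w'$, and let $\Delta$ be the sum of the amounts in Line~\ref{line:reduce}, counted once per conflict.
Every conflict has an end in $U\setminus S$, so
\begin{equation}\label{eq:red}
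z(U\setminus R)\le z(U)=2\Delta\le2\,z(U\setminus S).
\end{equation}
Adding~\eqref{eq:res} and~\eqref{eq:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Some returned set has the type of the empty tournament, so the algorithm always has a feasible output.
Let $S$ be the complement of an optimal solution.
If $S=\emptyset$, every feasible output is optimal.
Otherwise apply Lemma~\ref{lem:main} with $X=S$, $\lambda=\lambda_0$ and $h=h_0$.
It gives a returned set $R$ with $w(V\setminus R)\le2\,w(V\setminus S)$, and the empty context shows that $T[R]\in\CC$.

Each call makes $n^{O(1)}$ recursive calls and does polynomial work besides them.
The recursion depth is $h_0=O(\log n)$.
After clearing denominators once, all weights are nonnegative integers that only decrease.
So the run time is $n^{O(\log n)}$.
\end{proof}

\section{Optimality of the factor two}\label{sec:hard}

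\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Large tournaments contain large transitive subtournaments.
Since $\CC$ is infinite and hereditary, it therefore contains all transitive tournaments.
Put $\gamma=1-\alpha/\beta$ and $s=3(r+1)+1$.

We first build a gadget of constant size.
Orient the pairs between two disjoint $m$-sets $B_1,B_2$ independently and uniformly at random.
Let $I\subseteq B_1$ and $J\subseteq B_2$ have size at least $\gamma m$.
Then $I\times J$ contains $\Omega(m^2)$ disjoint rectangles $I'\times J'$ with $|I'|=2^s$ and $|J'|=s$.
For each of them, independently, the in-neighborhoods of the nodes of $I'$ shatter $J'$ with probability at least $2^{-s2^s}$.
There are at most $4^m$ pairs $(I,J)$.
So for a large constant $m$ there is an orientation in which every such pair contains a shattering rectangle.
Fix this orientation.

Let $G$ be a graph with node set $[N]$.
Take the transitive tournament on $[N]\times[m]$ in lexicographic order.
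For each edge $uv$ of $G$ with $u<v$, replace the arcs between the blocks $\{u\}\times[m]$ and $\{v\}\times[m]$ by the gadget.
Call the result $T$.

Deleting the blocks of a vertex cover leaves a transitive tournament.
So the optimum for $T$ is at most $m\tau(G)$, where $\tau(G)$ is the vertex cover number.
Conversely, let $T-F\in\CC$.
By Lemma~\ref{lem:vc}, no edge of $G$ has at least $\gamma m$ surviving nodes in both of its blocks.
Hence the nodes of $G$ whose blocks lose more than $(1-\gamma)m$ nodes form a vertex cover.
If $|F|\le\alpha m\tau(G)$, this cover has size at most $\alpha\tau(G)/(1-\gamma)=\beta\tau(G)$.
\end{proof}

\section{Concluding remarks}
For infinite admissible classes of tournaments, the best approximation factor in quasi-polynomial time is $2$, whatever the obstructions are.
For the crown-free ones, it can be approached arbitrarily closely in polynomial time.
The width hypothesis cannot simply be dropped, even for a single forbidden subtournament.

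\begin{proposition}
For every $k\ge2$ there is a tournament $H_k$ such that hitting all copies of $H_k$ in tournaments is at least as hard to approximate as unweighted \textsc{$k$-Hitting Set} on $k$-uniform hypergraphs.
\end{proposition}
\begin{proof}
Let $P$ and $Q$ be non-isomorphic tournaments of the same order that have no nontrivial module and are not unions of two transitive sets.
Two large random tournaments have these properties.
Let $H_k$ consist of $Q$ followed by $k$ copies of $P$, with all arcs between them directed forward.

Given a $k$-uniform hypergraph on $N$ elements, form a transitive tournament on the elements and another on $N+1$ copies of each hyperedge.
Let a copy of $e$ beat an element $x$ exactly when $x\in e$.
Now substitute $P$ for every element and $Q$ for every copy of a hyperedge.

A copy of $P$ or $Q$ in the result either lies in one substituted module or meets each in at most one node.
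The second case is impossible, as the tournament before substitution is a union of two transitive sets.
So each copy of $H_k$ consists of a module for some hyperedge $e$ and the modules of the $k$ elements of $e$.
A hitting set thus gives a deletion set of the same size.
Conversely, a deletion set of size at most $N$ leaves a module of each hyperedge intact, so the elements whose modules it meets form a hitting set.
If the deletion set is larger, take all $N$ elements.
\end{proof}

\paragraph{Open questions.}
Does every admissible class have a polynomial-time $(2+\e)$-approximation, or even a polynomial-time $2$-approximation?
Algorithm~\ref{alg} guesses from only polynomially many states, but the domains and residual weights it passes down depend on all earlier guesses.
It is also open whether bounded clique-width can be relaxed to bounded twin-width for classes with finitely many obstructions.
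V\'egh's question for general classes of hypergraphs is not settled by our results.

\end{document}
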